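# Analysing Quasi-Dominion Progress Measures via Uniform Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that QDPM, the quasi-dominion algorithm of Benerecetti, Dell'Erba, and Mogavero, solves *mean-payoff games* in time $O(nmW\log(nW))$. The proof treats the positions that are still waiting to be lifted as if they had all been raised by a common amount. This yields one loop invariant, which replaces the separate arguments of the original analysis. We also show that a tie left open in the 2019 description of the algorithm cannot be resolved arbitrarily, and we give a rule that resolves it correctly.

## 1. Introduction

This article concerns *mean-payoff games*, in which two players move a token forever along a finite weighted graph. One player wants the long-run average weight to be positive, and the other wants to prevent this. We write $n$ for the number of positions, $m$ for the number of moves, and $W$ for the largest positive weight.

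Ehrenfeucht and Mycielski [7] proved that these games have optimal positional strategies. Classic solvers include the potential method of Gurvich, Karzanov, and Khachiyan [8], the pseudo-polynomial algorithm of Zwick and Paterson [14], strategy improvement [2, 13], and the progress-measure algorithm SEPM of Brim *et al.* [3]. Recent preprints announce quasi-polynomial [12] and strongly polynomial bounds (see [5]) for quite different algorithms.

Benerecetti, Dell'Erba, and Mogavero [1] accelerated SEPM by means of *quasi dominions*. Their main result is that the new algorithm, QDPM, is sound and complete and runs in time $O(nmW\log(nW))$, while on some games it needs arbitrarily fewer updates than SEPM. The proof is long chiefly because the inner loop breaks the invariant of the algorithm, which then has to be recovered at the end.

The simplest later account we know of is by Cadilhac, Casares, and Ohlmann [4]. They reinterpret QDPM and Schewe's algorithm [13] as one iteration of potential reductions. Their argument combines positional determinacy, a theorem on how potential reductions affect energy values, and a two-player version of Dijkstra's algorithm (cf. [9]). Zero-weight cycles are removed by scaling the weights by a factor of about $n$, and their general theorem bounds the number of iterations by a quantity quadratic in $n$.

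Our contribution is a direct proof for QDPM itself, on arbitrary games and with the full time bound. It uses no game values, no transformation of the game, and no external theorem. The idea is to follow a *shifted* copy of the state, in which every position still waiting in the inner loop has already received the latest increase. This copy never breaks the invariant. A three-case check then does the work of four arguments in [1]:

- the monotonicity of the increases;
- the preservation of the witness strategy through the loop;
- the recovery of the invariant at the opponent's positions;
- the strict growth of the measures.

For the running time, one dictionary scheme replaces the four procedures and three counter vectors of [1].

Several ingredients are known. Restricting a player to moves that do not worsen the current valuation, and summing along cycles to see that this is safe, comes from strategy improvement [2, 13], and most closely from Luttenberger [11]. Raising a whole set by a common amount is the basic step of [6, 8] (see also [10]). Charging work to measure increases comes from [3]. What we add is the use of the common shift as an invariant for QDPM.

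One correction is needed. The description in [1] lets a lifted position adopt any best move as its witness, and Section 5 shows that a bad choice can make the answer wrong. We therefore specify how this tie is broken. Every run we analyse is a run permitted by [1]. Throughout, [1] means the 2019 arXiv version, and our theorems are numbered as they are there.

## 2. Mean-Payoff Games

A *mean-payoff game* (MPG) consists of a finite set of positions $\mathrm{Ps}=\mathrm{Ps}_\oplus\uplus\mathrm{Ps}_\boxminus$, a set of moves $\mathit{Mv}\subseteq\mathrm{Ps}\times\mathrm{Ps}$ giving every position a successor, and a weight function $\mathsf{wg}\colon\mathrm{Ps}\to\mathbb Z$. The owner of the current position chooses the next one. Player $\oplus$ wins the play $v_0v_1\cdots$ if
$$\liminf_{\ell\to\infty}\frac1\ell\sum_{i<\ell}\mathsf{wg}(v_i)>0,$$
and player $\boxminus$ wins otherwise. The set of positions from which player $\alpha$ has a winning strategy is $\mathrm{Wn}_\alpha$.

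Cycles are always simple, and the weight of a cycle or finite path is the sum of the weights of its positions. We assume that some weight is positive, since otherwise $\boxminus$ wins everywhere. Let $S\le nW$ be the sum of the positive weights.

## 3. Solving Mean-Payoff Games via Progress Measures

A *measure function* is a map $\mu\colon\mathrm{Ps}\to\mathbb N\cup\{\infty\}$. Such functions are compared pointwise. The *stretch* of a move $(v,u)$ is $\max\{0,\mu(u)+\mathsf{wg}(v)\}$. The move is *increasing* if its stretch exceeds $\mu(v)$, that is, if
$$\mu(v)<\mu(u)+\mathsf{wg}(v).$$

**Definition 1 (Progress Measure).** A measure function is a *progress measure* if no $\oplus$-position has an increasing move and every $\boxminus$-position has a non-increasing move.

**Theorem 1 (Progress Measure).** *Player $\boxminus$ wins from every position at which some progress measure is finite.*

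To *lift* a position $v$ *towards* a set $T$ is to replace $\mu(v)$ by the largest stretch, if $v\in\mathrm{Ps}_\oplus$, or the smallest stretch, if $v\in\mathrm{Ps}_\boxminus$, of a move from $v$ into $T$. SEPM starts from the zero function and keeps lifting towards $\mathrm{Ps}$ the positions that violate Definition 1, replacing values above $S$ by $\infty$.

## 4. Solving Mean-Payoff Games via Shifted Quasi Dominions

For $k\ge1$, consider the game $\Game_k$ with three $\boxminus$-positions:

- $\mathtt t$ has weight $0$ and a self-loop;
- $\mathtt a$ has weight $k$ and a move to $\mathtt t$;
- $\mathtt c$ has weight $1$, a self-loop, and a move to $\mathtt a$.

SEPM raises $\mathtt c$ one unit at a time along its self-loop. That loop is losing for $\boxminus$, so one could lift $\mathtt c$ towards $\mathtt a$ at once. QDPM keeps enough information to justify such jumps.

A *state* is a pair $\varrho=(\mu,\sigma)$, where $\mu$ is a measure function and $\sigma$ assigns a successor, the *witness*, to each $\oplus$-position of positive measure. Its *graph* $G(\varrho)$ consists of the moves $(v,u)$ such that $\mu(v)>0$ and either $v\in\mathrm{Ps}_\boxminus$ or $u=\sigma(v)$.

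**Definition 2 (Quasi-Dominion Representation).** A state $\varrho=(\mu,\sigma)$ is a *quasi-dominion representation* (QDR) if

- **(Q1)** $\mu(v)\le\mu(u)+\mathsf{wg}(v)$ for every move $(v,u)$ of $G(\varrho)$;
- **(Q2)** every cycle of $G(\varrho)$ has positive weight.

The *initial state* $\varrho_0$, with all measures zero, is a QDR because its graph is empty.

Definition 4 of [1] lists four conditions instead. Conditions (c) and (d) are (Q1) for the two players, since truncation at $0$ is irrelevant when $\mu(v)>0$. The other two are as follows.

- (a) The positions of positive measure form a *quasi dominion* with witness $\sigma$. That is, against any positional $\boxminus$-strategy, every maximal play inside this set that follows $\sigma$ has positive weight. For an infinite play this means that its cycle is positive.
- (b) The positions of infinite measure form a *dominion*: $\oplus$ can keep the play among them and win.

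**Proposition 1.** *In the presence of (Q1), condition (Q2) is equivalent to (a) and (b) together, and $\sigma$ itself is then a strategy as required in (b).*

A *round* of QDPM applies two operators. The first, $\mathsf{prg}_0$, simultaneously lifts all positions of measure $0$ towards $\mathrm{Ps}$. Here and below, when a lift changes the measure of a $\oplus$-position, its witness is set to the target of a move attaining the maximum.

The second operator, $\mathsf{prg}_+$, works on a set $\Delta(\varrho)$. This is the least set $\Delta$ that contains

- every $\oplus$-position of positive measure that has an increasing move or has its witness in $\Delta$;
- every $\boxminus$-position of positive measure each of whose moves is increasing or enters $\Delta$.

In a given state, a position $v\in Q$ is an *escape* of the set $Q$ if

- $v\in\mathrm{Ps}_\boxminus$ and some move of $v$ leaves $Q$; or
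- $v\in\mathrm{Ps}_\oplus$, its witness lies outside $Q$, and it has no increasing move into $Q$.

The *forfeit* of an escape is the change in its measure, possibly $\infty$, that a lift towards $\mathrm{Ps}\setminus Q$ would cause.

**Algorithm 1: the operator $\mathsf{prg}_+$ on input $\varrho$.**

```
1  Q ← Δ(ϱ)
2  while Q has an escape do
3      E ← the escapes of least forfeit
4      lift all positions of E, simultaneously, towards Ps \ Q
5      Q ← Q \ E
6  redirect each ⊕-position of Q whose witness is outside Q along a move
   into Q of largest stretch; then set all measures in Q to ∞
```

The solver $\mathsf{sol}$ repeats rounds until one of them changes nothing. So far this is the algorithm of [1]. The next definition serves both to break its ties and to analyse it.

**Definition 3 (Extension).** Let $\varrho=(\mu,\sigma)$ be a QDR. A move is *admissible* for $\varrho$ if it belongs to $G(\varrho)$ or is increasing for $\mu$. A state $(\nu,\tau)$ *extends* $\varrho$ if $\nu\ge\mu$, it satisfies (Q1), and all moves of its graph are admissible for $\varrho$.

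**Tie rule.** *At Line 4, a $\oplus$-position chooses, among its maximising moves, one that is admissible for the input of $\mathsf{prg}_+$.*

The proof of Lemma 3 shows that such a move always exists. All other ties may be broken arbitrarily.

**Lemma 1.** *Every extension of a QDR is a QDR.*

**Lemma 2.** *If $\varrho$ is a QDR, then $\mathsf{prg}_0(\varrho)$ extends $\varrho$.*

The states inside Algorithm 1 need not satisfy (Q1), because a $\boxminus$-position may be lifted while one of its successors still waits in $Q$. Adding the latest forfeit to all of $Q$, and adjusting the witnesses there, removes this defect. This is the idea behind the central lemma.

**Lemma 3 (Uniform Shift).** *If $\varrho$ is a QDR, then $\mathsf{prg}_+(\varrho)$ extends $\varrho$ and has a strictly larger measure at every position of $\Delta(\varrho)$.*

**Theorem 2 (Totality).** *Both operators map QDRs to QDRs. They are inflationary: no measure decreases, and a witness changes only where the measure does.*

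QDPM never truncates large measures, so termination needs a bound on them.

**Lemma 4.** *If $\varrho$ is a QDR, then every finite measure in $\mathsf{prg}_+(\varrho)$ is at most $S$.*

**Theorem 3 (Termination).** *From any QDR $\varrho$, the fixpoint $\mathsf{sol}(\varrho)$ is reached within $n(S+1)$ rounds.*

The opening example separates the two algorithms.

**Theorem 4 (Efficiency).** *On $\Game_k$, QDPM makes three measure updates, whereas SEPM makes $\Theta(k)$.*

The fixpoint identifies both winning regions.

**Theorem 5 (Soundness).** *For every QDR $\varrho$, the positions of finite measure in $\mathsf{sol}(\varrho)$ belong to $\mathrm{Wn}_\boxminus$.*

**Theorem 6 (Completeness).** *For every QDR $\varrho$, the positions of infinite measure in $\mathsf{sol}(\varrho)$ belong to $\mathrm{Wn}_\oplus$.*

As in [1], we charge $O(\log(nW))$ for an arithmetic operation on measures and constant time for following a pointer.

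**Theorem 7 (Complexity).** *QDPM computes $\mathsf{sol}(\varrho_0)$, and hence solves the game, in time $O(nmW\log(nW))$.*

## 5. The Role of Ties

Without a tie rule, Theorems 2 and 6 fail, even from the initial state. In the following game, $\mathtt p$ is the only $\oplus$-position.

| Position | p | q | y | c | x | b | z | d | a | t |
|---|---|---|---|---|---|---|---|---|---|---|
| Weight | 1 | −1 | 3 | 0 | 1 | −2 | 0 | 0 | 3 | 0 |
| Successors | q, x, z | p, y | c | q | b | a | d | a | t | t |

Player $\boxminus$ wins everywhere by moving from $\mathtt q$ to $\mathtt p$, since the two remaining cycles have weight $0$. The algorithm runs as follows.

1. The operator $\mathsf{prg}_0$ sets $\mathtt p,\mathtt x\mapsto1$ and $\mathtt y,\mathtt a\mapsto3$. Then $\Delta=\{\mathtt p\}$, and $\mathtt p$ rises to $2$ with witness $\mathtt x$.
2. The operator $\mathsf{prg}_0$ sets $\mathtt q,\mathtt b\mapsto1$ and $\mathtt d\mapsto3$. Then $\Delta=\{\mathtt x,\mathtt p,\mathtt q\}$. The escapes $\mathtt x$ and $\mathtt q$ both have forfeit $1$ and rise to $2$. Next, $\mathtt p$ rises to $3$, with a tie between $\mathtt x$ and $\mathtt q$. Only the move to $\mathtt x$ is admissible. Suppose that $\mathtt q$ is chosen instead.
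3. The operator $\mathsf{prg}_0$ sets $\mathtt c\mapsto2$ and $\mathtt z\mapsto3$. Then $\Delta=\{\mathtt y,\mathtt p,\mathtt q,\mathtt c\}$ has no escape, and its four positions wrongly receive measure $\infty$.

The corresponding gap in [1] is in the proof of totality. There, a lemma on changing the witness of a QDR is applied to the intermediate states of the loop, which need not be QDRs. We make no claim about the later versions of that paper or about its implementation.

## 6. Concluding Remarks

The correctness of QDPM rests on two facts. Admissible moves form only positive cycles, and a common shift of the waiting positions preserves (Q1) as long as it does not exceed the least forfeit. In this view, the detection of a dominion at Line 6 is just a shift by $\infty$. Since determinacy is never assumed, the proof also yields positional winning strategies for both players.

## Appendix A. Proofs

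**Proof of Theorem 1.** Let $\boxminus$ always choose a non-increasing move. Then $\mu(v_{i+1})+\mathsf{wg}(v_i)\le\mu(v_i)$ along every play. If $\mu(v_0)$ is finite, summing shows that every prefix has weight at most $\mu(v_0)$, so $\boxminus$ wins. ∎

**Proof of Proposition 1.** Every cycle of $G(\varrho)$ is followed by some positional $\boxminus$-strategy, so (a) implies (Q2).

Conversely, (Q2) gives (a) for infinite plays. A maximal finite play from $v$ stops just before a position of measure $0$. Summing (Q1) shows that its weight is at least $\mu(v)>0$.

For (b), by (Q1), a play that follows $\sigma$ from a position of infinite measure stays among such positions, and hence in $G(\varrho)$. Each of its prefixes splits into cycles and at most $n$ further positions. Every such cycle has weight at least $1$ and length at most $n$, so the mean payoff is at least $1/n$. ∎

**Proof of Lemma 1.** Let $\varrho=(\mu,\sigma)$ be the QDR. It suffices to show that a cycle of admissible moves has positive weight. If none of its moves is increasing, it is a cycle of $G(\varrho)$ and (Q2) applies.

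Otherwise, all its moves satisfy $\mu(v)\le\mu(u)+\mathsf{wg}(v)$, and one does so strictly. The source of that move has finite measure, and so, going backwards, does every position of the cycle. Summing the inequalities gives positive weight. ∎

**Proof of Lemma 2.** Let $\mu$ and $\nu\ge\mu$ be the old and new measure functions. The moves of $G(\varrho)$ still satisfy (Q1), since their sources are unchanged. Any other move $(v,u)$ of the new graph starts at a position that has just been raised, so
$$\mu(v)=0<\nu(v)\le\mu(u)+\mathsf{wg}(v)\le\nu(u)+\mathsf{wg}(v).$$
It is therefore admissible and satisfies (Q1). ∎

**Proof of Lemma 3.** Write $\varrho=(\mu,\sigma)$ and $\Delta=\Delta(\varrho)$. The words *increasing* and *admissible* refer to $\varrho$ throughout.

A position of infinite measure has no increasing move and, by (Q1), no move of $G(\varrho)$ to a position of finite measure. Hence $\mu$ is finite on $\Delta$. Also, positions in $Q$ still carry their input data, so a $\oplus$-position of $Q$ is an escape exactly when it has no admissible move into $Q$.

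We prove that the following holds whenever Line 2 is reached.

> **Invariant.** There are an extension $(\nu,\tau)$ of $\varrho$ and a level $\lambda\in\{1,2,\dots,\infty\}$ such that $(\nu,\tau)$ agrees with the current state outside $Q$, and $\nu\le\mu+\lambda$ everywhere, with equality on $Q$.

*Start.* Take $\lambda=1$. Obtain $(\nu,\tau)$ from $\varrho$ by adding $1$ on $\Delta$ and switching each $\oplus$-position of $\Delta$ to an increasing move, if it has one. By the definition of $\Delta$, every move $(v,u)$ of $G(\nu,\tau)$ with $v\in\Delta$ is increasing or is a move of $G(\varrho)$ into $\Delta$. In both cases it is admissible and $\mu(v)+1\le\nu(u)+\mathsf{wg}(v)$. The other moves belong to $G(\varrho)$ and have unchanged sources.

*Step.* Let $v$ be an escape. Every move $(v,u)$ of $G(\nu,\tau)$ satisfies
$$\nu(u)+\mathsf{wg}(v)\ge\mu(v)+\lambda. \tag{1}$$
If $v\in\mathrm{Ps}_\boxminus$, this covers all its moves. If $v\in\mathrm{Ps}_\oplus$, it covers the move to $\tau(v)$, which is admissible and so leaves $Q$. In both cases the forfeit of $v$ is at least $\lambda$, and truncation at $0$ does not affect it.

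A non-admissible move $(v,u)$, being non-increasing, satisfies the opposite inequality:
$$\nu(u)+\mathsf{wg}(v)\le\mu(u)+\lambda+\mathsf{wg}(v)\le\mu(v)+\lambda. \tag{2}$$
By (1) and (2), each $\oplus$-escape has an admissible maximiser among its moves leaving $Q$. Thus the tie rule can be obeyed.

Let $f\ge\lambda$ be the least forfeit, with $f=\infty$ if there is no escape. Obtain $(\nu',\tau')$ from $(\nu,\tau)$ by changing it on $Q$ as follows:

- set $\nu'=\mu+f$;
- at a $\oplus$-escape, let $\tau'$ follow an admissible maximiser leaving $Q$;
- at any other $\oplus$-position, let $\tau'$ follow an admissible move into $Q$.

Then $\nu\le\nu'\le\mu+f$, and every move $(v,u)$ of $G(\nu',\tau')$ is admissible. It also satisfies $\nu'(v)\le\nu'(u)+\mathsf{wg}(v)$:

- **[$v\notin Q$].** The inequality held for $\nu$, and only its right side can have grown.
- **[$v,u\in Q$].** Add $f$ to both sides of $\mu(v)\le\mu(u)+\mathsf{wg}(v)$.
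- **[$v\in Q$, $u\notin Q$].** Here $v$ is an escape, and $\nu(u)+\mathsf{wg}(v)-\mu(v)$ is at least its forfeit, hence at least $f$.

So $(\nu',\tau')$ extends $\varrho$.

The algorithm now gives measure $\mu+f$ to the positions of $E$, or to all of $Q$ if there is no escape. The witnesses it gives them are among those allowed for $\tau'$. At Line 4 this is the tie rule. At Line 6, a $\oplus$-position either keeps its witness in $Q$, or it has an increasing move into $Q$, in which case a move into $Q$ of largest stretch is increasing too. We choose $\tau'$ to agree with these witnesses.

After Line 5, the invariant therefore holds with level $f$ and a smaller set $Q$. After Line 6, the output is the extension $(\nu',\tau')$ itself. Every position of $\Delta$ has been raised by some $f\ge1$. ∎

**Proof of Theorem 2.** By Lemmas 1–3, both operators return QDRs and decrease no measure. The operator $\mathsf{prg}_0$ changes no existing witness. The operator $\mathsf{prg}_+$ changes witnesses only in $\Delta(\varrho)$, where all measures grow. ∎

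**Proof of Lemma 4.** Let $(\nu,\tau)=\mathsf{prg}_+(\varrho)$. Every $v$ with $0<\nu(v)<\infty$ has a move $(v,u)$ in $G(\nu,\tau)$ with
$$\nu(v)=\nu(u)+\mathsf{wg}(v).$$
If $v\in\Delta(\varrho)$, take the move along which $v$ was lifted. Its target was already outside $Q$ and did not change afterwards. If $v\notin\Delta(\varrho)$, then some move of $G(\varrho)$ from $v$ is neither increasing nor enters $\Delta(\varrho)$. By (Q1) it gives equality, and neither of its ends changes.

Follow such moves from $v$. No position repeats, since this would give a cycle of weight $0$, contradicting (Q2). The path thus reaches measure $0$, and $\nu(v)$ is a sum of weights of distinct positions. ∎

**Proof of Theorem 3.** A round that changes the state increases some measure, and by Lemma 4 leaves it in $\{1,\dots,S,\infty\}$. This happens at most $S+1$ times for each position. ∎

**Proof of Theorem 4.** In QDPM, $\mathsf{prg}_0$ sets $\mathtt a\mapsto k$ and $\mathtt c\mapsto1$. Then $\Delta=\{\mathtt c\}$, and $\mathtt c$ rises to $k+1$, which gives a fixpoint.

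Any progress measure has $\mu(\mathtt c)\ge k+1=S$. Until that value is reached, the self-loop limits each SEPM update of $\mathtt c$ to one unit. So SEPM makes at least $k+1$ updates, and it makes at most $3(S+1)$. ∎

**Proof of Theorems 5 and 6.** Both operators are inflationary, so neither changes $\mathsf{sol}(\varrho)$. For $\mathsf{prg}_0$, this says that the positions of measure $0$ satisfy Definition 1. For $\mathsf{prg}_+$, Lemma 3 gives $\Delta=\emptyset$, so the other positions satisfy it too. Soundness follows from Theorem 1. Since $\mathsf{sol}(\varrho)$ is a QDR, completeness follows from Proposition 1. ∎

**Proof of Theorem 7.** By Lemma 4, finite measures are at most $S$ between rounds, and so at most $S+W\le2S$ at all times. Weights below $-2S$ can be treated as $-2S$ without changing any stretch. Thus all numbers have $O(\log(nW))$ bits. We store ordered dictionaries as binary tries, appending the name of a position to its key. Insertion, deletion, minimum, and maximum then cost $O(\log(nW))$ each.

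Regard $Q$ as empty outside $\mathsf{prg}_+$. Each position $v$ keeps two dictionaries keyed by current measure, one for its successors in $Q$ and one for the others. Their extreme keys, together with the data of $v$ and of its witness, decide in $O(1)$ operations whether

1. $v$ has measure $0$ and a lift would raise it;
2. $v\notin Q$ and $v$ meets the rule defining $\Delta$, with $Q$ in place of $\Delta$;
3. $v$ is an escape of $Q$, and with which forfeit.

Keep the positions of the first two kinds in doubly linked lists, and those of the third in a dictionary keyed by forfeit. Then $\mathsf{prg}_0$ lifts the first list, Line 1 moves positions from the second list into $Q$ until that list is empty, and Line 3 reads $E$ from the dictionary. Simultaneous updates are all computed before any is written.

An *event* at $u$ is a raise by $\mathsf{prg}_0$, an entry into $Q$, or an exit from $Q$ with a new measure, including at Line 6. An event needs one scan of the moves from $u$, either to compute its new measure and witness or, on entry, to mark its admissible moves. It affects only the dictionaries and tests of $u$ and its predecessors. So it costs $O(\deg(u)\log(nW))$, where $\deg(u)$ counts incoming and outgoing moves.

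Each position is raised by $\mathsf{prg}_0$ at most once. By Lemmas 3 and 4, it enters and leaves $Q$ at most $S+1$ times. Initialisation costs $O(m\log(nW))$, and every round but the last contains an event. The total time is therefore
$$O\Big(S\sum_{u\in\mathrm{Ps}}\deg(u)\log(nW)\Big)=O(nmW\log(nW)).\qquad∎$$
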